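\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\I}{\mathrm I}
\newcommand{\sch}{\mathsf s}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The critical window of the reduction criterion]{On the critical window of the reduction criterion for random quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic probability that a random induced state on $\C^n\otimes\C^k$ satisfies the reduction criterion, uniformly in all three dimensions. The transition takes place at the environment dimension $n(1+\sqrt{k+1})^2/(k-1)$, in a window of order $n^{1/3}k^{-1/2}$, and its profile is the Tracy--Widom distribution. No relation between $n$ and $k$ is assumed. We first obtain an exact formula for the exponential moments of the partial trace of a random projection. We then analyze this formula with the help of the recurrence matrix of the Bessel polynomials. Finally, we treat the simultaneous reduction criterion and compare our results with the known thresholds.
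\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a mixed quantum state is entangled is computationally hard, and in practice one tests necessary conditions for separability. One of the simplest is the \emph{reduction criterion} \cite{cag,hho}: a separable state $\rho\in M_n(\C)\otimes M_k(\C)$ satisfies
$$\rho^{red}:=\rho_A\otimes\I_k-\rho\geq0,$$
where $\rho_A$ is the partial trace over the second factor. States which violate this condition are distillable. For $k=2$, it is equivalent to the positive partial transposition (PPT) criterion. The \emph{simultaneous} reduction criterion requires in addition that $\I_n\otimes\rho_B-\rho\geq0$.

In this paper, $\rho$ is a \emph{random induced state} \cite{zso}, that is, the partial trace over $\C^s$ of a uniformly distributed pure state on $\C^n\otimes\C^k\otimes\C^s$. We always assume $n,k\geq2$. We write $p(n,k,s)$ for the probability that $\rho$ satisfies the reduction criterion, and $p^{sim}(n,k,s)$ for the probability that it satisfies the simultaneous one.

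Such probabilities typically jump from $0$ to $1$ when $s$ crosses a \emph{threshold}. This was shown for the PPT criterion by Aubrun \cite{aub} and by Banica and Nechita \cite{bne}, and for separability by Aubrun et al.\ \cite{asy}; see Lancien and McShane \cite{lms} for recent work. The reduction criterion was studied by Jivulescu, Lupa and Nechita. They proved in \cite{jln} that, for fixed $k$ and $n\to\infty$, the threshold is $s\sim g(k)n$, where
\begin{equation}\label{eq:g}
g(k)=\frac{(1+\sqrt{k+1})^2}{k-1},
\end{equation}
and that it is $o(nk)$ in the two other regimes they considered. In \cite{jln2} they showed that the threshold is $s\sim n$ when $n,k\to\infty$, and that it is $s=n$ when $n,s$ are fixed and $k\to\infty$. For large $n$, these results locate the transition up to an error $o(n)$. They give neither its width nor the probability inside it. For the PPT criterion, Bhosale et al.\ \cite{btl} predicted a Tracy--Widom law at the transition, on the basis of a random matrix model and of simulations.

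Our aim is to describe the whole transition by one formula, valid in every regime. Let $F_2$ be the Tracy--Widom distribution function of the Gaussian unitary ensemble (GUE) \cite{twi}, and put
\begin{equation}\label{eq:window}
s_*(n,k)=g(k)\,n,\qquad
\omega(n,k)=g(k)\left[\frac{n}{k\sqrt{k+1}}\left(1-\frac1{kg(k)}\right)\right]^{1/3}.
\end{equation}
The function $g$ decreases from $g(2)<8$ to $1$. Hence $\omega(n,k)$ is of order $n^{1/3}k^{-1/2}$, uniformly in $n$ and $k$. Our main result is the following (it is proved in Sections \ref{sec:threshold} and \ref{sec:sim}).

\begin{theoremx}\label{thm:main}
\begin{enumerate}
\item We have $p(n,k,s)=0$ for all $s\leq n$, and
$$\lim_{nk\to\infty}\ \sup_{s>n}\left|p(n,k,s)-F_2\left(\frac{s-s_*(n,k)}{\omega(n,k)}\right)\right|=0.$$
\item Let $n\to\infty$, with $k=k_n\geq2$ arbitrary and $(s-s_*)/\omega\to x\in\mathbb R$. Then the number of negative eigenvalues of $\rho^{red}$ converges in distribution to the number $\mathcal N(x)$ of points of the Airy point process in $(x,\infty)$.
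\item Assume, without loss of generality, that $n\geq k$. Then the statement \textup{(1)} also holds for $p^{sim}(n,k,s)$, with the same $s_*$ and $\omega$.
\end{enumerate}
\end{theoremx}

For example, when $n=k$ the threshold is $n+2\sqrt n+3+o(1)$, and the transition involves at most one integer value of $s$. When $k=2$, we obtain a Tracy--Widom law for the PPT probability of qudit--qubit states.

The proof starts from the fact that the criterion is a bound on the largest eigenvalue of the partial trace $S$ of a random projection. The limiting spectrum of such matrices for fixed $k$ is known from work on Choi matrices of random channels, see Fukuda and Nechita \cite{fne}. We need the fluctuations at the edge, uniformly in $k$. We are not aware of a general universality theorem which provides them; the recent result of Guionnet et al.\ \cite{ghw}, for instance, concerns the bulk of a fixed polynomial in Wigner matrices.

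We use two known techniques. The first is the computation of exponential moments by difference operators. It is due to Borodin and Corwin \cite{bco}, and was developed for the edge of unitarily invariant matrices by Ahn \cite{ahn}. The second is the method of Breuer and Duits \cite{bdu}, which controls linear statistics of an orthogonal polynomial ensemble through its recurrence matrix. Our contribution is to connect the two. The Laplace transform of $S$ is an average of products with respect to a \emph{complex} weight, that of the generalized Bessel polynomials. The corresponding recurrence matrix turns out to be small enough for the saddle point to be reached for every $k\geq2$.

The paper is organized as follows. In Section \ref{sec:proj} we pass from random states to random projections. Section \ref{sec:moments} contains the moment formula, and Section \ref{sec:rec} introduces the recurrence matrix. The edge of the spectrum of $S$ is studied in Section \ref{sec:edge}. We deduce the results on the reduction criterion in Section \ref{sec:threshold}, and those on the simultaneous criterion in Section \ref{sec:sim}. In Section \ref{sec:compare} we compare the different regimes. Two appendices contain a technical lemma and the classical results that we use.

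\section{The reduction criterion and random projections}\label{sec:proj}

In this section we restate the problem and collect some elementary consequences. Let $X$ be an $nk\times s$ matrix with independent standard complex Gaussian entries, and let $W=XX^*$. We may take $\rho=W/\Tr W$ \cite{zso}, so that $\rho^{red}$ is a positive multiple of $R=W_A\otimes\I_k-W$.

Cut $X$ into $k$ blocks $X_1,\dots,X_k$ of size $n\times s$, according to a basis of $\C^k$, and put
$$N=ks,\qquad Y=[X_1\ \cdots\ X_k]\in M_{n\times N}(\C).$$
Then $W_A=YY^*$. Let $\Pi=Y^*W_A^{-1}Y$, the inverse being taken on the range of $W_A$. This is the orthogonal projection onto the range of $Y^*$, so it is a uniformly distributed projection of rank $\min(n,N)$ in $\C^k\otimes\C^s$. Its partial trace over $\C^k$ is
\begin{equation}\label{eq:S}
S=\sum_{i=1}^kX_i^*W_A^{-1}X_i=X^*(W_A^{-1}\otimes\I_k)X\in M_s(\C).
\end{equation}
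The law of $S$ is invariant under unitary conjugation.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item The number of negative eigenvalues of $\rho^{red}$ equals the number of eigenvalues of $S$ larger than $1$. In particular, $p(n,k,s)=\PP(\|S\|\leq1)$.
\item The probability $p(n,k,s)$ is non-increasing in $n$.
\item If $s\leq n$, then $p(n,k,s)=0$.
\item If $s>n$, then $1-p(n,k,s)\leq n(n+1)^2/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The range of $W_A\otimes\I_k$ contains that of $X$. On this subspace $R$ is congruent to $\I-ZZ^*$, where $Z=(W_A^{-1/2}\otimes\I_k)X$, and on its complement $R$ vanishes. Since $Z^*Z=S$, the claim follows from Sylvester's law of inertia.

(2) Adding a row to $Y$ increases $\Pi$, and hence $S$.

(3) We have $\Tr S=\min(n,N)$. If $s<n$, this exceeds $s$, so $\|S\|>1$. If $s=n$, then $\|S\|\leq1$ forces $S_{11}=1$. Now $S_{11}$ is a real analytic function on the Grassmannian, which is connected. This function vanishes somewhere, because $n\leq k(s-1)$. Thus $S_{11}\neq1$ almost surely.

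(4) By unitary invariance, $\E\,\Pi\otimes\Pi$ is a combination of the identity and the flip. Taking traces shows that the coefficient of the flip is $b=n(N-n)/(N(N^2-1))$. So $\E(\Tr SH)^2=bk\Tr H^2$ for every traceless Hermitian $H\in M_s(\C)$. Summing over an orthonormal basis of such matrices, we get
$$\E\Tr\left(S-\frac ns\I_s\right)^2=bk(s^2-1)\leq\frac nk.$$
We conclude by Markov's inequality, since $1-n/s\geq1/(n+1)$.
\end{proof}

\section{Moment formula}\label{sec:moments}

In this section we compute the joint moments of the variables $\Tr e^{cS}$. From now until the end of Section \ref{sec:edge} we assume that $N>2n$, and we put
$$\beta=N-2n,\qquad N_j=\beta+2j\quad(j\geq0),$$
so that $N_n=N$. For a function $\Phi$ holomorphic near $0$, define
$$L(\Phi)=\frac1{2\pi\ii}\oint\Phi(\zeta)\,\zeta^\beta e^{1/\zeta}\,d\zeta,$$
where the contour is an arbitrarily small circle around $0$. Thus $L(\zeta^r)=1/(\beta+r+1)!$. For a function of $j$ variables, let
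$$\langle\Phi\rangle_j=\frac{L^{\otimes j}(V^2\Phi)}{L^{\otimes j}(V^2)},\qquad V=\prod_{q<q'}(\zeta_q-\zeta_{q'}),$$
and write $\langle\cdot\rangle=\langle\cdot\rangle_n$. These are averages with respect to complex measures. We denote Schur polynomials by $\sch_\mu$, and we put $(N)_\mu=\prod_q\prod_{r=1}^{\mu_q}(N-q+r)$.

\begin{lemma}\label{lem:schur}
For every $j\geq1$ we have $L^{\otimes j}(V^2)\neq0$. For every partition $\mu$ with at most $j$ parts, $\langle\sch_\mu\rangle_j=\sch_\mu(1^j)/(N_j)_\mu$.
\end{lemma}

\begin{proof}
Put $l_q=\mu_q+j-q$. By Andr\'eief's identity,
$$L^{\otimes j}(V^2\sch_\mu)=j!\det\left[\frac1{(\beta+l_q+j-r+1)!}\right]_{q,r=1}^j.$$
Multiply row $q$ by $(\beta+j+l_q)!=(N_j-q+\mu_q)!$. The entries of column $r$ become the values at $l_q$ of a monic polynomial of degree $r-1$. So the determinant equals $\prod_{q<r}(l_r-l_q)/\prod_q(N_j-q+\mu_q)!$, which is nonzero. We divide by its value at $\mu=\emptyset$ and use Weyl's dimension formula.
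\end{proof}

We now apply the character expansion \eqref{eq:char} to the matrix $\I_k\otimes H$, where $H=\operatorname{diag}(h_1,\dots,h_s)$. Lemma \ref{lem:schur} and the Cauchy identity give
\begin{equation}\label{eq:laplace}
\E\,e^{\Tr HS}=\sum_\mu\langle\sch_\mu\rangle\,\sch_\mu(\I_k\otimes H)=\Big\langle\prod_{l=1}^sF_\zeta(h_l)\Big\rangle,\qquad F_\zeta(h)=\prod_{q=1}^n(1-\zeta_qh)^{-k}.
\end{equation}
This holds on any given bounded set of $h$, provided that the circle defining $L$ is small enough.

The next formula is of the type obtained in \cite{bco,ahn}. Put
$$\mathcal C(u;c)=\prod_{1\leq i<j\leq m}\left(1+\frac{c_ic_j}{(u_i-u_j+c_i)(u_i-u_j-c_j)}\right).$$

\begin{theorem}\label{thm:moments}
Let $c_1,\dots,c_m>0$, and let $r_1>\dots>r_m>0$ satisfy $r_i-r_{i+1}>\max_jc_j$. Then
\begin{equation}\label{eq:moments}
\E\prod_{i=1}^m\Tr e^{c_iS}=\oint\!\cdots\!\oint\mathcal C(u;c)\Big\langle\prod_{q=1}^ne^{f(\zeta_q)}\Big\rangle\prod_{i=1}^m\Big(1+\frac{c_i}{u_i}\Big)^s\frac{du_i}{2\pi\ii\,c_i},
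\end{equation}
where $u_i$ runs over the circle $|u_i|=r_i$ and
\begin{equation}\label{eq:f}
f(\zeta)=k\sum_{i=1}^m\int_{u_i}^{u_i+c_i}\frac{\zeta}{1-v\zeta}\,dv.
\end{equation}
The same formula holds for a GUE matrix, normalized by $\E e^{\Tr HS}=e^{\Tr H^2/(2s)}$, if the average $\langle\cdots\rangle$ is replaced by $\exp\sum_i\int_{u_i}^{u_i+c_i}(v/s)\,dv$.
\end{theorem}

\begin{proof}
Consider the difference operator
$$\mathcal D_c=\sum_{l=1}^s\ \prod_{l'\neq l}\frac{h_l+c-h_{l'}}{h_l-h_{l'}}\ \mathcal T_{l,c},$$
where $\mathcal T_{l,c}$ replaces $h_l$ by $h_l+c$. By \eqref{eq:hciz}, the average of $e^{\Tr HS}$ over the unitary orbit of $S$ is an eigenfunction of $\mathcal D_c$, with eigenvalue $\Tr e^{cS}$. So the left side of \eqref{eq:moments} is the value at $h=0$ of $\mathcal D_{c_m}\cdots\mathcal D_{c_1}\E e^{\Tr HS}$.

Let $F$ be holomorphic near the disc $|h|\leq r+c$ and without zeros on $|h|\leq r$. For $\max_l|h_l|<r$, the residue theorem gives
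$$\mathcal D_c\prod_lF(h_l)=\oint_{|u|=r}\frac{F(u+c)}{F(u)}\prod_l\left[F(h_l)\frac{u+c-h_l}{u-h_l}\right]\frac{du}{2\pi\ii\,c}.$$
The integrand is again a product over $l$. By the condition on the radii, the new factor has no zero or pole in the disc of radius $r_{i+1}+c_{i+1}$ when $|u|=r_i$ and $c=c_i$. So we can iterate, starting from $F=F_\zeta$ in \eqref{eq:laplace}. Each pair $i<j$ contributes
$$\frac{(u_i+c_i-u_j-c_j)(u_i-u_j)}{(u_i-u_j-c_j)(u_i+c_i-u_j)},$$
which is the corresponding factor of $\mathcal C$. Finally, we set $h=0$ and note that
$$\prod_i\frac{F_\zeta(u_i+c_i)}{F_\zeta(u_i)}=\prod_qe^{f(\zeta_q)}.$$
For the GUE, we take $F(h)=e^{h^2/(2s)}$.
\end{proof}

\section{The recurrence matrix}\label{sec:rec}

We now write the average in \eqref{eq:moments} as a determinant. By Lemma \ref{lem:schur}, the Hankel determinants of $L$ do not vanish. So there are polynomials $\pi_j$ of degree $j$, with complex coefficients, such that $L(\pi_i\pi_j)=\delta_{ij}$. These are generalized Bessel polynomials \cite{kfr}.

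The matrix $J=[L(\zeta\pi_i\pi_j)]_{i,j\geq0}$ is tridiagonal and complex symmetric. It satisfies $L(\zeta^r\pi_i\pi_j)=(J^r)_{ij}$, and Andr\'eief's identity gives
\begin{equation}\label{eq:det}
\Big\langle\prod_{q=1}^j\Phi(\zeta_q)\Big\rangle_j=\det\left[\Phi(J)_{ii'}\right]_{i,i'=0}^{j-1}
\end{equation}
for every polynomial $\Phi$.

\begin{lemma}\label{lem:J}
For a suitable choice of the signs of the $\pi_j$, we have $J_{jj}=b_j$ and $J_{j-1,j}=\ii a_j$, where $a_j>0$ and
$$b_j=\frac{\beta}{N_jN_{j+1}},\qquad a_j^2=\frac{j(\beta+j)}{N_j^2(N_j^2-1)}.$$
\end{lemma}

\begin{proof}
Take $\Phi=1+\alpha\zeta+\alpha^2\zeta^2/2$ in \eqref{eq:det} and compare the coefficients of $\alpha$ and $\alpha^2$. With $\sigma=\zeta_1+\dots+\zeta_j$, we find
$$\langle\sigma\rangle_j=J_{00}+\dots+J_{j-1,j-1},\qquad\langle\sigma^2\rangle_j-\langle\sigma\rangle_j^2=J_{j-1,j}^2.$$
Since $\sigma=\sch_{(1)}$ and $\sigma^2=\sch_{(2)}+\sch_{(1,1)}$, Lemma \ref{lem:schur} gives
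$$\langle\sigma\rangle_j=\frac j{N_j},\qquad\langle\sigma^2\rangle_j=\frac{j(jN_j-1)}{N_j(N_j^2-1)}.$$
The formulas follow.
\end{proof}

In particular, $J$ is a bounded operator on the space of square-summable sequences, whose standard basis we denote by $e_0,e_1,\dots$. Hence \eqref{eq:det} extends to functions $\Phi$ holomorphic on a centered disc of radius larger than $\|J\|$. Let $P$ be the projection onto the span of $e_0,\dots,e_{n-1}$, and let $Q=\I-P$. For $|v|\,\|J\|<1$, put
$$G(v)=(\I-vJ)^{-1},\qquad B(v)=JG(v),$$
and
$$\mathcal G(v)=\Tr PB(v),\qquad\mathcal V(v)=\Tr PB(v)QB(v)P.$$

\begin{lemma}\label{lem:loop}
For $|v|\,\|J\|<1$, we have $v(\mathcal G^2+\mathcal V)+(N-v)\mathcal G=n$.
\end{lemma}

\begin{proof}
Let $y_q=\zeta_q/(1-v\zeta_q)$ and $T=\sum_{q=1}^ny_q$. Apply \eqref{eq:det} to $\Phi(\zeta)=e^{\alpha\zeta/(1-v\zeta)}$ and expand in $\alpha$. This gives $\langle T\rangle=\mathcal G$ and $\langle T^2\rangle=\mathcal G^2+\mathcal V$.

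Next, the function $\chi(\zeta)=\zeta^2/(1-v\zeta)$ satisfies
$$\frac{\chi(\zeta_q)-\chi(\zeta_r)}{\zeta_q-\zeta_r}=y_q+y_r+vy_qy_r,$$
where for $q=r$ the left side is read as $\chi'(\zeta_q)$. The contour integral of
$$\sum_q\partial_{\zeta_q}\Big[\chi(\zeta_q)V^2\prod_r\zeta_r^\beta e^{1/\zeta_r}\Big]$$
vanishes. This means that $\langle2nT+vT^2+\beta T-(n+vT)\rangle=0$, which is the claim.
\end{proof}

\section{Edge asymptotics}\label{sec:edge}

In this section we study the largest eigenvalues of $S$. Define $t$ and the angles $\theta,\phi\in(0,\pi)$ and $\Theta$ by
$$t=\frac nN=\sin^2\frac\theta2,\qquad\frac1k=\sin\frac\phi2,\qquad\Theta=\theta+\phi,$$
and put
\begin{equation}\label{eq:edge}
\lambda_+=k\sin^2\frac\Theta2,\qquad\gamma=\left(\frac{k\sin^4\Theta}{4N^2\sin\theta\sin\phi}\right)^{1/3}.
\end{equation}

\noindent\textbf{Edge regime:} $s\to\infty$, the integer $k=k_s\geq2$ is arbitrary, and for some fixed $\delta>0$,
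\begin{equation}\label{eq:H}
\delta\leq n/s\leq1/\delta,\qquad\Theta\leq\pi/2+o(s^{-1/3}).
\end{equation}

The last condition is a limitation of our method, but it covers the whole critical window of the reduction criterion. The case $k=2$ lies exactly at its boundary.

\begin{theorem}\label{thm:edge}
In the regime \eqref{eq:H}, if $x_s\to x\in\mathbb R$, then the number of eigenvalues of $S$ larger than $\lambda_++\gamma x_s$ converges in distribution to $\mathcal N(x)$. In particular,
$$\sup_{x\in\mathbb R}\left|\PP(\|S\|\leq\lambda_++\gamma x)-F_2(x)\right|\to0.$$
\end{theorem}

Throughout the proof, $s$ is large enough. The letter $C$ and the symbol $\asymp$ refer to constants which depend only on $\delta$. We introduce
$$w_c=\frac{\sin\phi}{\sin\Theta},\qquad u_c=Nw_c,\qquad\eta=\frac1{\gamma u_c}.$$
By \eqref{eq:H}, we have $\sin\theta\asymp\sin\Theta\asymp k^{-1/2}$ and $\sin\phi\asymp k^{-1}$. Therefore
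\begin{equation}\label{eq:sizes}
w_c\asymp k^{-1/2},\qquad\gamma\asymp k^{-1/2}s^{-2/3},\qquad\eta\asymp s^{-1/3}.
\end{equation}
Note also that $\beta=N\cos\theta$ and $\cos\theta-w_c=\sin\theta\cos\Theta/\sin\Theta$. We obtain
\begin{equation}\label{eq:wc}
w_c\leq\cos\theta+o(\eta),\qquad\beta\asymp N,\qquad w_c\leq1-1/C.
\end{equation}
For large $k$, the last two estimates follow from $t\asymp1/k$ and \eqref{eq:sizes}. For bounded $k$, they follow from the first one, since $1/C\leq\theta\leq\pi/2-1/C$. In particular, $N>2n$.

For $|w|<1$, put
$$D(w)=1-2w\cos\theta+w^2,\qquad\mathcal R(w)=\frac{w-1+\sqrt{D(w)}}{2w},$$
with $\sqrt{D(0)}=1$. Thus $\mathcal R$ is the $R$-transform of the Bernoulli law of mean $t$. Since $\sqrt D$ is the geometric mean of the two numbers $1-we^{\pm\ii\theta}$, whose real parts are at least $1-|w|$, we have
\begin{equation}\label{eq:ReD}
\Re\sqrt{D(w)}\geq1-|w|.
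\end{equation}

Fix $m$ and $\tau_1,\dots,\tau_m>0$, and set
$$\tau=\tau_1+\dots+\tau_m,\qquad c_i=\tau_i/\gamma=u_c\eta\tau_i.$$
The constants in $O(\cdot)$ may depend on these data.

\subsection{The average in the moment formula}

The following estimate is the main step of the proof.

\begin{proposition}\label{prop:linear}
There is a constant $\ell\geq1$, depending only on $\delta$ and $\tau$, such that
$$\Big\langle\prod_{q=1}^ne^{f(\zeta_q)}\Big\rangle=\left(1+O(s^{-1/3})\right)\exp\left(k\sum_{i=1}^m\int_{u_i}^{u_i+c_i}\mathcal R(v/N)\,dv\right),$$
uniformly in $u_1,\dots,u_m$ satisfying $|u_i|+c_i\leq u_c(1-\ell\eta)$.
\end{proposition}

\begin{proof}
Below, $|v|\leq u_c(1-\ell\eta)$, and $\|\cdot\|_1$ is the trace norm. Put $\kappa=k\sum_ic_i$. By \eqref{eq:sizes} and Lemma \ref{lem:J},
\begin{equation}\label{eq:kappa}
\kappa=O(k^{3/2}s^{2/3}),\qquad a_n\leq C\sqrt{n/N^3}\leq Ck^{-3/2}s^{-1}.
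\end{equation}

\emph{Step 1: resolvent bounds.} By Lemma \ref{lem:norm}(1) and \eqref{eq:wc},
$$|v|\,\|J\|\leq\frac{w_c}{\cos\theta}\left(1+\frac C\beta\right)(1-\ell\eta)\leq1-\frac{\ell\eta}2.$$
Hence $\|G(v)\|\leq2/(\ell\eta)$.

A better bound holds on the vectors $e_j$ with $j\in\{n-1,n\}$. Let $d=\lfloor\sqrt s\rfloor$. For $r<d$, the vector $J^re_j$ is supported in $[n-d,\infty)$, and $N_{n-d}=(1-o(1))N$. By Lemma \ref{lem:norm}(1) and \eqref{eq:wc}, there is a constant $\vartheta<1$ such that $\|(vJ)^re_j\|\leq\vartheta^r$ for all $r\leq d$. Thus
$$\|G(v)e_j\|\leq\sum_{r<d}\vartheta^r+\vartheta^d\|G(v)\|\leq C.$$
Now $[B,P]=G[J,P]G$ and $[J,P]=\ii a_n(e_ne_{n-1}^t-e_{n-1}e_n^t)$. Since $G^t=G$, we get
\begin{equation}\label{eq:comm}
\|[B(v),P]\|_1\leq Ca_n.
\end{equation}

\emph{Step 2: the exponential stays close to the identity on the range of $P$.} We have $f(J)=k\sum_i\int_{u_i}^{u_i+c_i}B(v)\,dv$ and $B=J+vJ^2G$. So we can write
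$$A:=f(J)-\frac\kappa N\I=A_1+A_2,\qquad A_1=\kappa\left(J-\frac\I N\right),$$
where $A_2$ commutes with $A_1$ and
$$\|A_2\|\leq\kappa u_c\|J\|^2\frac2{\ell\eta}\leq\frac{C\tau kw_c^2}\ell\leq\frac{C\tau}\ell.$$
We choose $\ell$ so that $\|A_2\|\leq1/4$.

The norm of $A_1$ need not be small when $k$ is large. However, Lemma \ref{lem:norm}(2) and the inequality $n+i\leq n(1+i)$ give
$$\|A_1^rP\|\leq\prod_{i=0}^{r-1}C\kappa\sqrt{\frac{n+i}{N^3}}\leq\varepsilon^r\sqrt{r!},\qquad\varepsilon=C\kappa\sqrt{\frac n{N^3}}=O(s^{-1/3}).$$
Hence $\|(e^{\alpha A_1}-\I)P\|=O(s^{-1/3})$ for $\alpha\in[0,1]$. It follows that
\begin{equation}\label{eq:half}
\|(e^{\alpha A}-\I)P\|\leq1/2,\qquad\alpha\in[0,1].
\end{equation}

\emph{Step 3: the determinant.} Let $M(\alpha)$ be the restriction of $Pe^{\alpha A}P$ to the range of $P$. By \eqref{eq:half}, $\|M(\alpha)^{-1}\|\leq2$. Since $A^t=A$, we also have $\|Pe^{\alpha A}\|\leq3/2$. Inserting $P+Q=\I$, we find
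$$\frac d{d\alpha}\log\det M(\alpha)=\Tr PA+\Tr\left(M(\alpha)^{-1}Pe^{\alpha A}QAP\right).$$
By \eqref{eq:comm} and \eqref{eq:kappa}, the last term is bounded by
$$3\|QAP\|_1\leq C\kappa a_n=O(s^{-1/3}).$$
We integrate over $\alpha\in[0,1]$ and apply \eqref{eq:det} to $\Phi=e^f$. This is allowed because $f$ is holomorphic on a centered disc of radius larger than $\|J\|$. We obtain
\begin{equation}\label{eq:linearized}
\Big\langle\prod_qe^{f(\zeta_q)}\Big\rangle=e^{n\kappa/N}\det M(1)=\exp\left(k\sum_i\int_{u_i}^{u_i+c_i}\mathcal G(v)\,dv+O(s^{-1/3})\right).
\end{equation}

\emph{Step 4: the linear term.} With $w=v/N$, Lemma \ref{lem:loop} reads
$$(2w\mathcal G+1-w)^2=D(w)-4w^2\mathcal V.$$
Here $|\mathcal V|\leq Ca_n^2$ by \eqref{eq:comm}, and $|D|\geq1/C$ by \eqref{eq:wc}. We take square roots, the branch being fixed by continuity from $w=0$. This gives $\mathcal G(v)=\mathcal R(v/N)+O(a_n^2)$. Since $\kappa a_n^2=O(s^{-4/3})$, the result follows from \eqref{eq:linearized}.
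\end{proof}

\subsection{The saddle point}

For $0<|w|<1$, put
$$K(w)=\frac1{kw}+k\mathcal R(w),\qquad E(w)=\cos\phi-w\cos\Theta+\sqrt{D(w)}.$$

\begin{lemma}\label{lem:saddle}
For $1/2\leq|y|\leq1$, we have
$$u_c\left(K(w_cy)-\lambda_+\right)=\eta^{-3}\Psi(y),\qquad\text{where}\quad\Psi(y)=\frac{(y-1)^2}y\,\frac{E(w_c)}{E(w_cy)}.$$
Moreover, $\Psi(y)=(y-1)^2+O(|y-1|^3)$ and $|\Psi'(y)|\leq C|y-1|$. Finally, $\Re\Psi(e^{\ii\psi})\leq-\psi^2/C$ for $|\psi|\leq\pi$.
\end{lemma}

\begin{proof}
We first bound $E$ on the disc $|w|\leq w_c$. We have
$$\cos\phi-w_c\cos\Theta=\frac{\sin\theta}{\sin\Theta}>0.$$
If $\cos\Theta<0$, then $\cos\Theta=o(1)$, while $\cos\phi\geq1/2$. So in all cases $\cos\phi\geq w_c|\cos\Theta|$. By \eqref{eq:ReD} and \eqref{eq:wc}, on this disc we have $\Re E\geq1/C$ and $|E|,|E'|\leq C$.

From $\cos\theta=\cos\Theta\cos\phi+\sin\Theta\sin\phi$ we get
$$D(w)-(\cos\phi-w\cos\Theta)^2=\sin^2\Theta\,(w-w_c)^2.$$
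In particular, $E(w_c)=2\sin\theta/\sin\Theta$. Since $\cos\phi=1-2/k^2$ and $\lambda_+=k(1-\cos\Theta)/2$,
$$K(w)-\lambda_+=\frac k{2w}\left(\sqrt{D(w)}-\cos\phi+w\cos\Theta\right)=\frac{k\sin^2\Theta\,(w-w_c)^2}{2wE(w)}.$$
This is the stated identity, because
$$\eta^{-3}=\gamma^3u_c^3=\frac{kNw_c^2\sin^3\Theta}{4\sin\theta}.$$
The estimates follow from the bounds on $E$, since $(y-1)^2/y=-4\sin^2(\psi/2)$ for $y=e^{\ii\psi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Let $\lambda_j$ be the eigenvalues of $S$, and let $\xi_j=(\lambda_j-\lambda_+)/\gamma$. We use Theorem \ref{thm:moments} with the radii $r_i=u_c(1-\ell_i\eta)$, where $\ell_i=\ell+2i\tau$. On these contours Proposition \ref{prop:linear} applies, and $|\mathcal C|\leq2^{m^2}$.

Write $u_i=u_cy_i$, and note that $(1+c_i/u_i)^s=\exp\int_{u_i}^{u_i+c_i}s\,dv/v$. By Lemma \ref{lem:saddle},
\begin{multline*}
\E\prod_{i=1}^m\sum_je^{\tau_i\xi_j}=\oint\!\cdots\!\oint\left(1+O(s^{-1/3})\right)\mathcal C(y;\eta\tau_1,\dots,\eta\tau_m)\\
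\times\prod_{i=1}^m\exp\left(\eta^{-3}\int_{y_i}^{y_i+\eta\tau_i}\Psi(y)\,dy\right)\frac{dy_i}{2\pi\ii\,\eta\tau_i}.
\end{multline*}
Substitute $y_i=(1-\ell_i\eta)e^{\ii\eta\sigma_i}$ with $|\sigma_i|\leq\pi/\eta$. The segment $[y_i,y_i+\eta\tau_i]$ lies in the unit disc, within distance $O(\eta)$ of $e^{\ii\eta\sigma_i}$. By Lemma \ref{lem:saddle}, the real part of the $i$-th exponent is at most
$$-\tau_i\sigma_i^2/C+O(1+|\sigma_i|).$$
For fixed $\sigma_i$, this exponent tends to $\int_{z_i}^{z_i+\tau_i}z^2\,dz$, where $z_i=-\ell_i+\ii\sigma_i$. By dominated convergence,
\begin{equation}\label{eq:limit}
\E\prod_{i=1}^m\sum_je^{\tau_i\xi_j}\to\int\!\cdots\!\int\mathcal C(z;\tau_1,\dots,\tau_m)\prod_{i=1}^me^{((z_i+\tau_i)^3-z_i^3)/3}\frac{dz_i}{2\pi\ii\,\tau_i},
\end{equation}
where $z_i$ runs upwards along the line $\Re z_i=-\ell_i$.

For the GUE, the same computation applies with $\lambda_+=2$, $\gamma=s^{-2/3}$, $u_c=s$, $\eta=s^{-1/3}$ and $\Psi(y)=(y-1)^2/y$. It gives the same limit \eqref{eq:limit}.

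Let $\varrho_m$ be the $m$-th factorial moment measure of the points $\xi_j$. By inclusion--exclusion, $\int e^{\tau_1x_1+\dots+\tau_mx_m}d\varrho_m$ is a fixed linear combination of moments of the form \eqref{eq:limit}. So it converges, for all positive $\tau_i$, to the same limit as for the GUE. Thus the Laplace transforms of the finite measures $e^{x_1+\dots+x_m}d\varrho_m$ converge near the origin. These measures therefore converge weakly, and their limit is the same as for the GUE. By Proposition \ref{prop:gue}, the limit is
$$e^{x_1+\dots+x_m}\det[K_{\mathrm{Ai}}(x_i,x_j)]\,dx.$$

The function $e^{-x_1-\dots-x_m}$ is bounded on $(x-1,\infty)^m$, and the limit measure has a density. So all factorial moments of $\#\{j:\xi_j>x_s\}$ converge to those of $\mathcal N(x)$, and these determine the law of $\mathcal N(x)$. This proves the first claim. It follows that $\PP(\|S\|\leq\lambda_++\gamma x)\to F_2(x)$, and the convergence is uniform because $F_2$ is a continuous distribution function.
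\end{proof}

\section{The reduction threshold and its window}\label{sec:threshold}

We now go back to quantum states. Let $t_*=1/(kg(k))$. We mark with a star the quantities of Section \ref{sec:edge} evaluated at $s=s_*$, that is, at $t=t_*$. Since
$$\sin\left(\arcsin\frac1{\sqrt k}-\arcsin\frac1k\right)=\frac{\sqrt{k^2-1}-\sqrt{k-1}}{k^{3/2}}=\sqrt{t_*},$$
we have $\sin^2(\Theta_*/2)=1/k$. Therefore
$$\lambda_{+*}=1,\qquad\Theta_*\leq\frac\pi2,\qquad w_{c*}=\frac{\sqrt{k+1}}k.$$

\begin{lemma}\label{lem:window}
Let $s\to\infty$, with $k\geq2$ arbitrary and
\begin{equation}\label{eq:near}
|n-s/g(k)|\leq\sqrt s.
\end{equation}
Then \eqref{eq:H} holds, and
$$\frac{1-\lambda_+}\gamma=(1+o(1))\frac{s-s_*}\omega.$$
Consequently, $p(n,k,s)-F_2((s-s_*)/\omega)\to0$.
\end{lemma}

\begin{proof}
We have $t/t_*=s_*/s=1+O(s^{-1/2})$. So $\theta/\theta_*=1+O(s^{-1/2})$, which gives \eqref{eq:H} and $\gamma\sim\gamma_*$. Next, $d\lambda_+/dt=k\sin\Theta/\sin\theta$ and $t_*-t=t_*(s-s_*)/s$. By the mean value theorem,
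$$\frac{1-\lambda_+}\gamma=(1+o(1))\frac{s-s_*}{\omega'},\qquad\omega'=\frac{\gamma_*s_*\sin\theta_*}{kt_*\sin\Theta_*}.$$
Using \eqref{eq:edge} and $\sin^2\theta_*=4t_*(1-t_*)$, we compute
$$(\omega')^3=\frac{s_*(1-t_*)}{k^4t_*^2\,w_{c*}}=\frac{n\,g(k)^3(1-t_*)}{k\sqrt{k+1}}=\omega^3.$$
The last claim follows from Proposition \ref{prop:basic}(1) and Theorem \ref{thm:edge}, since $F_2(ax)\to F_2(x)$ uniformly in $x$ as $a\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts \textup{(1)} and \textup{(2)}]
The case $s\leq n$ is Proposition \ref{prop:basic}(3). For the limit, consider any sequence of triples with $nk\to\infty$ and $s>n$, and put $x=(s-s_*)/\omega$. We must show that $p-F_2(x)\to0$. By passing to subsequences, we may assume that one of the following four cases occurs.

(a) The dimension $n$ is constant and $k\to\infty$. Then $s_*\to n$ and $\omega\to0$, so $F_2(x)\to1$. Also $p\to1$, by Proposition \ref{prop:basic}(4).

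(b) We have $n\to\infty$ and \eqref{eq:near} holds. This is Lemma \ref{lem:window}.

(c) We have $n\to\infty$ and $n>s/g(k)+\sqrt s$. Since $\omega=O(s^{1/3})$, we get $x\to-\infty$. Let $n'=\lfloor s/g(k)+\sqrt s\rfloor$. By Proposition \ref{prop:basic}(2) and Lemma \ref{lem:window}, $p(n,k,s)\leq p(n',k,s)\to0$.

(d) We have $n\to\infty$ and $n<s/g(k)-\sqrt s$. In the same way, $x\to\infty$ and $p(n,k,s)\geq p(n'',k,s)\to1$, where $n''=\lceil s/g(k)-\sqrt s\rceil$.

This proves (1). Under the assumptions of (2), we have $s-s_*=O(n^{1/3})$, so \eqref{eq:near} holds. The claim then follows from Proposition \ref{prop:basic}(1), Lemma \ref{lem:window} and Theorem \ref{thm:edge}.
\end{proof}

\section{The simultaneous reduction criterion}\label{sec:sim}

When $n\neq k$, the two reductions have well separated thresholds. When $n=k$ the thresholds coincide, and one might expect the profile $F_2^2$. We show that the two events are in fact asymptotically the same, because both are decided by the largest eigenvalue of $\rho$. We write $O_{\PP}$ and $o_{\PP}$ for bounds in probability.

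\begin{proposition}\label{prop:coupling}
Let $k=n\to\infty$ and assume \eqref{eq:near}. Let $\Lambda=\|W\|$. Then the symmetric difference of the events $\{\rho^{red}\geq0\}$ and $\{\Lambda\leq N\}$ has probability tending to $0$.
\end{proposition}

\begin{proof}
Here $s=n+O(\sqrt n)$ and $N=ns$. We first prove that
\begin{equation}\label{eq:lower}
\|S\|\geq\Lambda/N-O_{\PP}(n^{-3/2}).
\end{equation}
Write $W=\sum_{j=1}^s\Lambda_j\psi_j\psi_j^*$, with $\Lambda_1=\Lambda$. The $\psi_j$ form a uniformly distributed orthonormal family in $\C^n\otimes\C^n$, independent of the $\Lambda_j$. Put
$$T=(\psi_1\psi_1^*)_A,\qquad\Delta=\frac{W_A}N-\I_n,\qquad\Delta'=\Delta-\frac\Lambda NT.$$
By Proposition \ref{prop:wishart}, we have $\Lambda/N=1+O_{\PP}(n^{-1/2})$, and
\begin{gather*}
\|T\|=O_{\PP}(n^{-1}),\qquad\Tr T^2=\frac2n+O_{\PP}(n^{-3/2}),\\
\|\Delta\|=O_{\PP}(n^{-1/2}),\qquad\frac{\Tr\Delta}n=O_{\PP}(n^{-3/2}),\qquad\frac{\Tr\Delta^2}n=\frac1n+O_{\PP}(n^{-3/2}).
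\end{gather*}
We test \eqref{eq:S} on the unit vector $X^*\psi_1/\sqrt\Lambda$. Since $T\geq0$ and $\Tr T=1$,
\begin{equation}\label{eq:test}
\|S\|\geq\frac\Lambda N\Tr T(\I+\Delta)^{-1}=\frac\Lambda N\left(1-\Tr T\Delta+\Tr T\Delta^2\right)+O_{\PP}(n^{-3/2}).
\end{equation}

Condition on all the $\Lambda_j$ and on $\psi_2,\dots,\psi_s$. Then $\Delta'$ is fixed, and $\psi_1$ is uniform on the unit sphere of a subspace of codimension $s-1$. For a fixed Hermitian $H\in M_n(\C)$, the variable $\Tr TH=\psi_1^*(H\otimes\I_n)\psi_1$ then has mean $\Tr H/n+O(\|H\|/n)$ and variance $O(\|H\|^2/n^2)$. We apply this to $H=\Delta'$ and to $H=\Delta'^2$, and note that $\|\Delta^2-\Delta'^2\|=O_{\PP}(n^{-3/2})$. Up to errors $O_{\PP}(n^{-3/2})$, we get
$$\Tr T\Delta\approx\frac{\Tr\Delta'}n+\frac\Lambda N\Tr T^2\approx-\frac1n+\frac2n,\qquad\Tr T\Delta^2\approx\frac{\Tr\Delta^2}n\approx\frac1n.$$
So these two terms cancel in \eqref{eq:test}, and \eqref{eq:lower} follows.

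From \eqref{eq:edge} we have $\gamma\sim n^{-7/6}$ and
$$\sqrt{\lambda_+}=\sqrt{\frac ns\left(1-\frac1{n^2}\right)}+\sqrt{\frac1n\left(1-\frac1s\right)}=\frac{n+\sqrt s}{\sqrt N}+O(n^{-3/2}).$$
By Proposition \ref{prop:wishart}(1), $\xi_W=(\Lambda/N-\lambda_+)/\gamma$ converges in distribution to $F_2$. So does $\xi_S=(\|S\|-\lambda_+)/\gamma$, by Theorem \ref{thm:edge}. Moreover, $\xi_S\geq\xi_W-o_{\PP}(1)$ by \eqref{eq:lower}.

Since $F_2$ is uniformly continuous, it follows that $\PP(\xi_S\leq x<\xi_W)\to0$, uniformly in $x$. The events $\{\xi_S\leq x\}$ and $\{\xi_W\leq x\}$ have asymptotically the same probability, so $\PP(\xi_W\leq x<\xi_S)\to0$ as well. We conclude by taking $x=(1-\lambda_+)/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \textup{(3)}]
For $s\leq n$ we have $p^{sim}\leq p=0$. Let $s>n\geq k$ and $n\to\infty$. By part (1), it is enough to show that $p(n,k,s)-p^{sim}(n,k,s)\to0$. The second reduction is positive with probability $p(k,n,s)$, so
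\begin{equation}\label{eq:simbound}
0\leq p(n,k,s)-p^{sim}(n,k,s)\leq\min\{p(n,k,s),\,1-p(k,n,s)\}.
\end{equation}

Suppose that $n>k$. Since $g$ is decreasing and larger than $1$,
$$s_*(n,k)-s_*(k,n)\geq n-k\geq1.$$
We have $\omega(k,n)=O(n^{-1/6})$. We also have $\omega(n,k)=o(n-k)$, as one sees by treating the cases $k\geq n/2$ and $k<n/2$ separately. By part (1), $p(n,k,s)\to0$ if $s\leq s_*(n,k)-(n-k)/2$, and $p(k,n,s)\to1$ otherwise. So the right side of \eqref{eq:simbound} tends to $0$.

Suppose that $n=k$. If \eqref{eq:near} fails, we are in case (c) or (d) of Section \ref{sec:threshold}, and again the right side of \eqref{eq:simbound} tends to $0$. If \eqref{eq:near} holds, we apply Proposition \ref{prop:coupling} to both reductions. This is possible because exchanging the two factors preserves $\Lambda$ and the law of $W$. Each of the two events thus agrees with $\{\Lambda\leq N\}$ up to probability $o(1)$.
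\end{proof}

\section{Comparing the asymptotic regimes}\label{sec:compare}

In this last section we specialize Theorem \ref{thm:main}. It is convenient to write
$$s_*(n,k)=n+n\,\frac{3+2\sqrt{k+1}}{k-1}.$$
Table \ref{tbl} compares our results with those of \cite{jln,jln2}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|}
\hline
Regime & Known threshold & Center $s_*$ & Width $\omega$\\ \hline\hline
$k$ fixed, $n\to\infty$ & $\sim g(k)n$ & $g(k)n$ & $\asymp n^{1/3}$\\ \hline
$n,k\to\infty$ & $\sim n$ & $n+(2+o(1))n/\sqrt k$ & $\sim n^{1/3}k^{-1/2}$\\ \hline
$n=k\to\infty$ & $\sim n$ & $n+2\sqrt n+3+O(n^{-1/2})$ & $\sim n^{-1/6}$\\ \hline
$n$ fixed, $k\to\infty$ & $n$ & $n+o(1)$ & $\to0$\\ \hline
\end{tabular}
\medskip
\caption{Location and width of the transition for the reduction criterion.}
\label{tbl}
\end{table}

For $k=2$, the reduction and PPT criteria are equivalent. Hence the probability that a random induced state on $\C^n\otimes\C^2$ is PPT is
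$$F_2\left(\frac{s-(4+2\sqrt3)n}{\omega(n,2)}\right)+o(1),\qquad\omega(n,2)\approx4.82\,n^{1/3}.$$

The nature of the transition changes when $k$ is of order $n^{2/3}$. For $k\ll n^{2/3}$, the window contains many integers and the whole Tracy--Widom curve is visible. For $k\gg n^{2/3}$, the probability is $o(1)$ or $1-o(1)$ for all but at most one value of $s$.

Such an exceptional value can occur. Take $n=k=j^2$ with $j\to\infty$. Then both $p$ and $p^{sim}$ tend to $0$ for $s\leq j^2+2j+2$, to $F_2(0)\approx0.969$ for $s=j^2+2j+3$, and to $1$ for $s\geq j^2+2j+4$.

Finally, we can say when the smallest possible environment, $s=n+1$, is enough. For fixed $\varepsilon>0$ and $n\to\infty$, the probability $p(n,k,n+1)$ tends to $1$ if $k\geq(4+\varepsilon)n^2$, and to $0$ if $k\leq(4-\varepsilon)n^2$.

\appendix

\section{A lemma on the recurrence matrix}

We prove here the norm estimates used in Proposition \ref{prop:linear}.

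\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item There is an absolute constant $C$ such that $\|Jx\|\leq(1+C/\beta)\|x\|/N_j$ for every vector $x$ supported in $[j,\infty)$.
\item If $\beta\asymp N$ and $j\geq n$, then $\|(J-\I/N)x\|\leq C\sqrt{j/N^3}\,\|x\|$ for every vector $x$ supported in $[0,j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $J=J_1+\ii J_2$, where $J_1$ is the diagonal part and $J_2$ is real symmetric. Then
$$J^*J=J_1^2+J_2^2+\ii[J_1,J_2].$$
With the convention $a_0=a_{-1}=0$, the sum of the absolute values of the entries in row $r$ of $J^*J$ is at most
$$\Sigma_r=b_r^2+4\max_{r-1\leq i\leq r+2}a_i^2+a_r|b_r-b_{r-1}|+a_{r+1}|b_{r+1}-b_r|.$$
By Lemma \ref{lem:J}, we have $b_r^2\leq\beta^2N_r^{-4}$. For the indices $i\geq1$ in the maximum,
$$4a_i^2=\frac{N_i^2-\beta^2}{N_i^2(N_i^2-1)}=\frac1{N_r^2}-\frac{\beta^2}{N_r^4}+O(N_r^{-3}).$$
The last two terms of $\Sigma_r$ are $O(N_r^{-3})$, since $a_r=O(N_r^{-1})$ and $b_{r+1}-b_r=O(N_r^{-2})$. Thus $\Sigma_r\leq(1+C/\beta)N_r^{-2}$. As $J^*J$ is Hermitian, $\|Jx\|^2\leq\sum_r\Sigma_r|x_r|^2$, and the claim follows.

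(2) For $i\leq j+1$, we have $a_i^2\leq2i/\beta^3\leq Cj/N^3$. For $i\leq j$, we have $0<b_i\leq1/\beta$ and $|b_i-1/\beta|\leq C(i+1)/\beta^2$. Also, $1/\beta-1/N=2n/(\beta N)$. Hence
$$|b_i-1/N|\leq\frac CN\min\left(1,\frac jN\right)\leq C\sqrt{\frac j{N^3}}.$$
Since $J$ is tridiagonal, these bounds on its entries suffice.
\end{proof}

\section{Some classical results}

We first recall two forms of the Harish-Chandra--Itzykson--Zuber integral \cite{izu}. If $U\in M_s(\C)$ is a Haar unitary and $H,H'$ are diagonal with distinct entries, then
\begin{equation}\label{eq:hciz}
\E\,e^{\Tr HUH'U^*}=\prod_{j=1}^{s-1}j!\cdot\frac{\det[e^{h_ih_j'}]_{i,j=1}^s}{\prod_{i<j}(h_i-h_j)(h_i'-h_j')}.
\end{equation}
If $\Pi$ is a uniformly distributed projection of rank $n$ in $\C^N$ and $Z\in M_N(\C)$, then
\begin{equation}\label{eq:char}
\E\,e^{\Tr\Pi Z}=\sum_\mu\frac{\sch_\mu(1^n)\,\sch_\mu(Z)}{(N)_\mu},
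\end{equation}
where the sum is over partitions with at most $n$ parts.

The Airy point process is the determinantal process with kernel
$$K_{\mathrm{Ai}}(x,y)=\int_0^\infty\operatorname{Ai}(x+z)\operatorname{Ai}(y+z)\,dz.$$

\begin{proposition}[\cite{twi,agz}]\label{prop:gue}
Let $\lambda_j$ be the eigenvalues of an $s\times s$ GUE matrix, normalized as in Theorem \ref{thm:moments}. The correlation functions of the points $s^{2/3}(\lambda_j-2)$ converge, locally uniformly, to $\det[K_{\mathrm{Ai}}(x_i,x_j)]$. The variable $\mathcal N(x)$ has finite exponential moments, and $F_2(x)=\PP(\mathcal N(x)=0)$ is a continuous distribution function.
\end{proposition}

\begin{proposition}\label{prop:wishart}
Let $Z$ be a $d\times d'$ matrix with independent standard complex Gaussian entries, where $d'\geq d\to\infty$.
\begin{enumerate}
\item The variable
$$\frac{(dd')^{1/6}}{(\sqrt d+\sqrt{d'})^{4/3}}\left(\|Z\|^2-(\sqrt d+\sqrt{d'})^2\right)$$
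converges in distribution to $F_2$.
\item The matrix $\Delta=ZZ^*/d'-\I_d$ satisfies
$$\|\Delta\|=O_{\PP}(\sqrt{d/d'}),\qquad\Tr\Delta=O_{\PP}(\sqrt{d/d'}),\qquad\Tr\Delta^2=\frac{d^2}{d'}+O_{\PP}\left(\frac d{d'}\right).$$
\end{enumerate}
\end{proposition}

Part (1) is the complex case of \cite[Theorem 1.4]{rrv}. In part (2), the first bound is the usual estimate for the extreme singular values of a Gaussian matrix \cite{dsz}. The other two follow from Wick's formula for the means and from the Gaussian Poincar\'e inequality for the variances. In Section \ref{sec:sim}, we apply (1) to $X^*$, and (2) to $Y$. We also apply (2) with $d=d'=n$, since $T$ is then distributed as $ZZ^*/\Tr ZZ^*$.

\end{document}
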